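\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ner}{\mathscr{N}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\coker}{coker}

\title{A Mazur inequality for Chai's elementary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
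The base change conductor of a semiabelian variety is the sum of Chai's elementary divisors. For a torus, Chai, Yu and de Shalit expressed this sum in terms of the Artin conductor. We refine their formula to a sharp inequality between two polygons with the same endpoints. The first is formed by the elementary divisors; the second depends only on the Galois representation. The inequality holds in every positive residue characteristic, for arbitrary ramification, and extends to all semiabelian varieties with potentially ordinary reduction. We also show that the Galois representation determines the distribution of the elementary divisors of such a variety up to an error of $3/(p-1)$. Both results come from a nilpotent operator, attached to the last ramification group, which forces gaps between elementary divisors. This operator yields estimates for every semiabelian variety.
\end{abstract}

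\tableofcontents

\section{Introduction}

Let $K$ be a Henselian discretely valued field whose residue field $k$ is perfect of characteristic $p>0$. Let $v$ be the valuation on an algebraic closure $\overline K$ with $v(K^\times)=\Z$. Consider a semiabelian variety $G$ of dimension $d$ over $K$, with N\'eron lft-model $\Ner$. Choose a finite Galois extension $L$ over which $G$ has semiabelian reduction, and write $\Ner_L$ for the N\'eron lft-model of $G_L$. Then
$$\coker\big((\Lie \Ner)\otimes_{\Og_K}\Og_L\to\Lie\Ner_L\big)\cong\bigoplus_{i=1}^d\Og_L/\langle a_i\rangle$$
for suitable non-zero $a_i\in\Og_L$. The numbers $v(a_i)$, arranged as
$$0\leq c_1(G)\leq\dots\leq c_d(G),$$
are independent of $L$. They are the \emph{elementary divisors} of $G$, introduced by Chai \cite{Chai}. Their sum is the \emph{base change conductor} $c(G)$.

Much is now known about this sum. For a torus it is one half of the Artin conductor of the cocharacter module, by the theorem of Chai, Yu and de Shalit \cite{CY}. Chai and Kappen \cite{CK} found the corresponding formula for potentially ordinary reduction. Chai's additivity conjecture was proved for Jacobians by Overkamp \cite{Ov}, and in general by Overkamp and Suzuki \cite{OS}. For further formulae in the case of Jacobians, see \cite{EHN}.

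The individual elementary divisors are much less understood. If $L/K$ is tame, they agree with Edixhoven's jumps and can be read off from the Galois action on the special fibre of $\Ner_L$ \cite{Ed,HN}. In the wild case the jumps, recently shown to be rational for tori \cite{OV}, are different invariants. Moreover, wild elementary divisors vary within an isogeny class, even for tori. One can therefore only hope to \emph{estimate} them in terms of the Galois representation (cf.\ the open problems in \cite[Section 8]{Chai}). The model for such an estimate is Mazur's inequality \cite{Mazur}, which bounds the Hodge polygon of an $F$-crystal by an isogeny invariant, the Newton polygon.

In this article we prove such an inequality. Recall that a Galois representation $V$ with finite image has a decomposition $V=\bigoplus_sV_s$ by \emph{slopes}. We normalise these so that the Artin conductor is $\sum_s s\dim V_s$; the wildly ramified summands are then those with $s>1$.

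\begin{theorem}[Theorem \ref{mazurthm}]\label{introA}
Let $T$ be a torus of dimension $d$ over $K$, and put $V=X_*(T)\otimes\Q$. Let $\gamma_1\leq\dots\leq\gamma_d$ be the list consisting of the elementary divisors of the maximal tamely ramified subtorus and, for each slope $s>1$, the numbers
$$\frac sp,\ \frac{2s}p,\ \dots,\ \frac{(p-1)s}p,$$
each repeated $\dim V_s/(p-1)$ times. Then
$$c_1(T)+\dots+c_j(T)\leq\gamma_1+\dots+\gamma_j\qquad(1\leq j\leq d),$$
with equality for $j=d$.
\end{theorem}

The $\gamma_i$ depend only on $V$. The equality for $j=d$ is the Chai--Yu--de Shalit formula, which we use. There are wildly ramified tori of arbitrarily large dimension for which all the inequalities are equalities. The same statement holds for Abelian varieties with potentially toric reduction. After a translation of each arithmetic progression, it holds whenever the reduction is potentially ordinary.

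Our second result shows that the elementary divisors cannot move far within an isogeny class: those belonging to a slope $s>1$ are almost uniformly distributed in $[0,s]$.

\begin{theorem}[Theorem \ref{equithm}]\label{introB}
Keep the notation above. Let $T_{\mathrm t}$ be the maximal tamely ramified subtorus of $T$, and let $d_{\mathrm w}$ be its codimension. For all $x\geq0$,
$$\Big|\,\#\{i: c_i(T)\leq x\}-\#\{i: c_i(T_{\mathrm t})\leq x\}-\sum_{s>1}\min\Big(1,\frac xs\Big)\dim V_s\,\Big|\leq\frac{3d_{\mathrm w}}{p-1}.$$
\end{theorem}

This too extends to potentially ordinary reduction. Note that the error term involves neither the degree of the splitting field nor the size of the slopes.

The third result needs no hypothesis on the reduction. For a prime $\ell\neq p$, let $U$ be the rational $\ell$-adic Tate module of the identity component of the special fibre of $\Ner_L$, viewed as a representation of inertia.

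\begin{theorem}[Theorem \ref{generalthm}]\label{introC}
Let $G$ be any semiabelian variety of dimension $d$ over $K$, and suppose that the largest slope $s$ of $U$ exceeds $1$. Then
$$\frac{p-3}{2p}\,s\leq c_d(G)<s.$$
If $s$ is the only slope of $U$ and $r=\dim U/(p-1)$, then
$$c_{i+r}(G)\geq c_i(G)+\frac sp\qquad(1\leq i\leq d-r).$$
\end{theorem}

The idea behind all three theorems is as follows. The elementary divisors are the indices of a filtration on the Lie algebra of the special fibre of $\Ner_L$. The last non-trivial ramification group $N$ of $L/K$ acts on this Lie algebra. We construct an element $\theta\in k[N]$ which lowers the filtration by $s/p$. The proof is a three circles argument on the affinoid domains by which Abbes and Saito \cite{AS} describe the ramification filtration. On the other hand, the Lie algebra is a quotient of a Dieudonn\'e module, and a determinant computation in characteristic zero shows that $\theta$ has few Jordan blocks. The elementary divisors must therefore be spread out.

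These results do not cover everything one would like to know. For non-ordinary reduction we can treat only one slope at a time, and we do not obtain a polygon which combines all slopes. Theorem \ref{introB} gives no information for $p\leq3$, whereas Theorem \ref{introA} has content for every $p$.

From now on, $K$ is complete and $k$ is algebraically closed. By \cite[Chapter 10.1, Proposition 3]{BLR}, this changes none of the invariants above. The characteristic of $K$ is arbitrary.

\section{Preliminary results}

\subsection{Slopes}\label{slopesec}

We refer to \cite[Chapters IV and VI]{Serre} for the facts in this paragraph. Let $L/K$ be a Galois extension of degree $n$ with group $\Gamma$. Fix a uniformiser $\pi$ of $L$ and let $g\in\Og_K[Y]$ be its minimal polynomial. Then $\Og_L=\Og_K[\pi]$, and $g'(\pi)$ generates the different $\mathfrak d$.

The trivial representation has slope $0$. The slope of a non-trivial irreducible representation of $\Gamma$ in characteristic zero is the largest $s$ such that the upper ramification group $\Gamma^{s-1}$ acts non-trivially. This defines the decomposition $V=\bigoplus_sV_s$. We call $V_{\mathrm t}=V_0\oplus V_1$ the \emph{tame part}, and say that $V$ is \emph{pure of slope $s$} if $V=V_s$.

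Suppose that $L/K$ is wildly ramified. Its last non-trivial ramification group $N$ is an elementary Abelian $p$-group; let $q$ be its order. The number $v(\sigma\pi-\pi)$ takes a constant value $\beta>1/n$ on $N\setminus\{1\}$, and smaller values outside $N$. The \emph{slope of $L/K$}, by which we mean the largest slope of the regular representation, is
\begin{equation}\label{slopeeq}
s=\sum_{\sigma\in\Gamma}\min\big(\beta,v(\sigma\pi-\pi)\big)=v(\mathfrak d)+\beta
\end{equation}
\cite[Chapter IV, \S3, Lemma 3]{Serre}. We fix $\varpi\in L$ with $v(\varpi)=\beta$ and obtain an injective homomorphism
$$z\colon N\to k,\qquad\sigma\mapsto\frac{\sigma\pi-\pi}{\varpi}\bmod\pi.$$

If $s>1$ is any slope which occurs in a representation of $\Gamma$, we denote by $L_s$ the fixed field of $\bigcup_{u>s-1}\Gamma^u$. By Herbrand's theorem, $L_s/K$ has slope $s$. Representations with all slopes $\leq s$ factor through $\Gal(L_s/K)$. The last ramification group of $L_s/K$ acts trivially on those with slopes $<s$, and has no non-zero invariants on those which are pure of slope $s$.

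\subsection{Lattice pairs}

\begin{definition}
A \emph{lattice pair} $(M,\Lambda)$ of rank $d$ for $L/K$ consists of a free $\Og_L$-module $M$ of rank $d$ with a semilinear action of $\Gamma$, and an $\Og_K$-submodule $\Lambda\subseteq M^\Gamma$ of rank $d$.
\end{definition}

By Galois descent, $\Lambda_L:=\Lambda\otimes_{\Og_K}\Og_L$ is a submodule of $M$ of finite colength. Choose a basis $e_1,\dots,e_d$ of $M$ such that the $\pi^{nc_i}e_i$ form a basis of $\Lambda_L$, where $0\leq c_1\leq\dots\leq c_d$ lie in $\frac1n\Z$. We call the $c_i$ the \emph{elementary divisors} of the pair. They do not change when $L$ is enlarged.

Put $M_k=M/\pi M$. For a real number $x$, let $\Fil_x\subseteq M_k$ be spanned by the images of those $e_i$ with $c_i\leq x$. This is the image of $M\cap\pi^{-\lfloor nx\rfloor}\Lambda_L$, so it is functorial in the pair. We also put
$$F_{M,\Lambda}(x)=\sum_{i=1}^d(c_i-x)^+,\qquad\text{where }y^+=\max(y,0).$$

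If $M'\subseteq M$ is a $\Gamma$-stable submodule such that $M''=M/M'$ is free, we obtain \emph{induced pairs} $(M',\Lambda')$ and $(M'',\Lambda'')$. Here $\Lambda'=\Lambda\cap M'$ and $\Lambda''=\Lambda/\Lambda'$.

\begin{lemma}\label{superlem}
For all $x$ we have $F_{M,\Lambda}(x)\geq F_{M',\Lambda'}(x)+F_{M'',\Lambda''}(x)$. Equality holds for $x\leq0$.
\end{lemma}

\begin{proof}
The modules $Q=M/\Lambda_L$, $Q'=M'/\Lambda'_L$ and $Q''=M''/\Lambda''_L$ form an exact sequence $0\to Q'\to Q\to Q''\to0$, which settles the case $x\leq0$. All three functions are affine between consecutive points of $\frac1n\Z$, so we may assume that $nx$ is a positive integer. Then $nF_{M,\Lambda}(x)$ is the length of $\pi^{nx}Q$. This module surjects onto $\pi^{nx}Q''$, and the kernel contains $\pi^{nx}Q'$.
\end{proof}

\begin{lemma}\label{tracelem}
Put $\Tr=\sum_{\sigma\in\Gamma}\sigma$. Then $\mathfrak dM\subseteq\Og_L\cdot\Tr(M)$. In particular, if $\Tr(M)\subseteq\Lambda$, then $c_d\leq v(\mathfrak d)$.
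\end{lemma}

\begin{proof}
This is standard. Write $g(Y)/(Y-\pi)=\sum_ib_iY^i$. For $m\in M$ we have $\sum_ib_i\Tr(\pi^im)=g'(\pi)m$.
\end{proof}

\subsection{The Lie algebra of the N\'eron model}\label{liesec}

If $G$ is a semiabelian variety over $K$, then $(\Lie\Ner_L,\Lie\Ner)$ is a lattice pair for any finite Galois extension $L/K$. We need to know that it depends only on the formal group of $\Ner_L$ with its Galois action. Descriptions of this kind go back to de Shalit's appendix to \cite{CY} and to \cite{CK}. We include a proof of the version we use.

By a \emph{curve} in $\Ner_L$ we mean an element of $\Ner_L(\Og_L[\![\tau]\!])$ which vanishes at $\tau=0$. Curves form a group on which $\Gamma$ acts. Taking the tangent vector at $\tau=0$ is an equivariant surjective homomorphism from this group to $\Lie\Ner_L$.

\begin{lemma}\label{curvelem}
The submodule $\Lie\Ner\subseteq\Lie\Ner_L$ consists of the tangent vectors of the $\Gamma$-invariant curves. In particular, it contains $\Tr(\Lie\Ner_L)$.
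\end{lemma}

\begin{proof}
Put $A=\Og_K[\![\tau]\!]$. As $\Ner$ is smooth, each element of $\Lie\Ner$ is tangent to a point of $\Ner(A)$ vanishing at $\tau=0$. Such a point gives an invariant curve.

Conversely, an invariant curve descends to a point of $G(A\otimes_{\Og_K}K)$, and we must extend this point to $\Ner(A)$. The local ring of $A$ at the generic point of the special fibre has ramification index one and separable residue extension over $\Og_K$. By \cite[Chapter 10.1, Proposition 3]{BLR}, our point therefore extends to the punctured spectrum of $A$.

The curve itself is an $A$-point of $\mathscr R=\Res_{\Og_L/\Og_K}\Ner_L$. The morphism $\Ner\to\mathscr R$ is affine, being a group smoothening followed by a closed immersion \cite[Chapter 10.1, Proposition 4]{BLR}. Hence $\Ner\times_{\mathscr R}\Spec A$ is an affine $A$-scheme with a section over the punctured spectrum. This section extends because $A$ is normal of dimension two.

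For the last assertion, take the sum of the conjugates of a curve.
\end{proof}

Now let $X$ be a $\Z_p[\Gamma]$-lattice, i.e.\ a $\Z_p[\Gamma]$-module which is finite and free over $\Z_p$. Put $M(X)=X\otimes_{\Z_p}\Og_L$, and let $\Lambda(X)$ be the image of the tangent map
$$\big(X\otimes_{\Z_p}(1+\tau\Og_L[\![\tau]\!])\big)^\Gamma\to M(X).$$
The substitutions $\tau\mapsto a\tau$ show that $\Lambda(X)$ is an $\Og_K$-module, and
$$\Tr(M(X))\subseteq\Lambda(X)\subseteq M(X)^\Gamma.$$
Thus $(M(X),\Lambda(X))$ is a lattice pair. It is functorial in $X$ and compatible with direct sums. We denote its elementary divisors by $c_i(X)$ and their sum by $c(X)$.

The module $\Lambda(X)$ is unchanged if $L$ is replaced by a smaller Galois extension which splits $X$. If $X$ is tamely ramified, we may therefore compute it with a group of order prime to $p$, and we find that
\begin{equation}\label{tameeq}
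\Lambda(X)=M(X)^\Gamma.
\end{equation}
In this case the isomorphism class of $X$, and hence each $c_i(X)$, depends only on $X\otimes\Q_p$.

We say that $G$ has \emph{potentially ordinary} (resp.\ \emph{potentially toric}) reduction if, for suitable $L$, the special fibre of $\Ner_L^0$ is an extension of an ordinary Abelian variety by a torus (resp.\ is a torus). By the rigidity of formal tori, the formal group of $\Ner_L$ is then equivariantly isomorphic to $X\otimes_{\Z_p}\widehat{\mathbf G}_m$, where $X$ is its lattice of cocharacters. Lemma \ref{curvelem} gives
$$c_i(G)=c_i(X)\qquad(1\leq i\leq d).$$
We call $X\otimes\Q_p$ the \emph{cocharacter representation} of $G$. If the reduction is potentially toric, $X$ is obtained from the cocharacter group of the special fibre by tensoring with $\Z_p$. The cocharacter representation and its slope decomposition are then defined over $\Q$.

The next proposition follows from the Chai--Yu--de Shalit formula. See \cite{CK} for an explicit expression for $c(V)$ in terms of the character of $V$.

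\begin{proposition}\label{isogprop}
The number $c(V):=c(X)$ depends only on $V=X\otimes\Q_p$, and it is additive in $V$. If $V$ is defined over $\Q$ and pure of slope $s$, then $c(V)=\frac s2\dim V$.
\end{proposition}

\begin{proof}
If $V$ is defined over $\Q$, then $X\cong X_*(T)\otimes\Z_p$ for some torus $T$. In this case $c(X)=c(T)$ is half the Artin conductor of $V$ \cite[Theorem on p.~367 and Theorem 12.1]{CY}.

In general, choose a lattice $X'$ such that $V\oplus(X'\otimes\Q_p)$ is a multiple of the regular representation. Then $c(X)=c(X\oplus X')-c(X')$ is the same for all lattices $X$ in $V$. Additivity follows.
\end{proof}

\section{Gaps between elementary divisors}

In the first two paragraphs of this section, $L/K$ is wildly ramified of slope $s$, and we use the notation of Paragraph \ref{slopesec}.

\subsection{A three circles lemma}

Every function $\phi\colon N\to k$ is given by a unique polynomial in $z$ of degree $<q$. We write $\deg\phi$ for the degree of this polynomial, with $\deg0=-\infty$.

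\begin{lemma}\label{circlelem}
Let $f\in\Og_L[Y]$ and $0\leq c\in\frac1n\Z$. Suppose that $v(f(\sigma\pi))\geq c$ for all $\sigma\in\Gamma$. Then the function
$$\phi\colon N\to k,\qquad\sigma\mapsto\pi^{-nc}f(\sigma\pi)\bmod\pi$$
satisfies $\deg\phi\leq qc/s$.
\end{lemma}

\begin{proof}
We may assume that $\phi\neq0$ and, after division by $g$, that $\deg f<n$. Put $m=\deg\phi$.

\emph{Step 1.} Write $f=\sum_{\sigma\in\Gamma}f(\sigma\pi)P_\sigma$, where
$$P_\sigma(Y)=\frac{g(Y)}{(Y-\sigma\pi)\,g'(\sigma\pi)}$$
are the Lagrange polynomials, and substitute $Y=\pi+\varpi Z$. By \eqref{slopeeq}, the least valuation of a coefficient of $P_\sigma(\pi+\varpi Z)$ is
$$\beta-\min\big(\beta,v(\sigma\pi-\pi)\big).$$
This is positive for $\sigma\notin N$. For $\sigma\in N$ it is zero, and the reduction of $P_\sigma(\pi+\varpi Z)$ has degree $q-1$.

Consequently $\pi^{-nc}f(\pi+\varpi Z)$ has integral coefficients, and its reduction has degree $<q$. The reduction takes the value $\phi(\sigma)$ at $z(\sigma)$, so its degree is $m$. The same estimate applies around each conjugate of $\pi$. Hence $v(f(y))\geq c$ for all $y$ in the set
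$$\Delta=\bigcup_{\sigma\in\Gamma}\{y\in\overline K: v(y-\sigma\pi)\geq\beta\}.$$

\emph{Step 2.} We claim that
\begin{equation}\label{circleeq}
v(f(y))\geq\frac cs\,v(g(y))\qquad\text{whenever }0\leq v(g(y))\leq s.
\end{equation}
Regard $\Og_L[Y]$ as a free module of rank $n$ over a polynomial ring $\Og_L[u]$ via $u\mapsto g(Y)$. Let $\sum_{j=0}^na_j(u)\,t^{n-j}$ be the characteristic polynomial of multiplication by $f$, and write $a_j(u)=\sum_la_{jl}u^l$ with $a_{jl}\in\Og_L$. After specialising $u$ to $u_0\in\overline K$, its roots are the values $f(y)$ with $g(y)=u_0$.

If $y\notin\Delta$ and $\rho=\max_\sigma v(y-\sigma\pi)$, then $\rho<\beta$, so
$$v(g(y))=\sum_\sigma\min\big(\rho,v(\sigma\pi-\pi)\big)<s.$$
Step 1 therefore shows that $v(a_j(u_0))\geq jc$ whenever $v(u_0)\geq s$. By the maximum principle, $v(a_{jl})+ls\geq jc$ for all $j$ and $l$. Taking a convex combination with the inequality $v(a_{jl})\geq0$, we get
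$$v(a_{jl})+lx\geq jcx/s\qquad(0\leq x\leq s).$$
So if $v(u_0)=x\in[0,s]$, all roots of the specialised polynomial have valuation at least $cx/s$. This is \eqref{circleeq}.

\emph{Step 3.} Take $y=\pi+\varpi Z$ with $v(Z)=-\epsilon$, where $\epsilon>0$ is a small rational number. Then $v(g(y))=s-q\epsilon$, and $v(f(y))=c-m\epsilon$ by Step 1. Now \eqref{circleeq} reads $c-m\epsilon\geq c-qc\epsilon/s$, so $m\leq qc/s$.
\end{proof}

\subsection{The lowering operator}

\begin{definition}
Let $\theta=\sum_{\sigma\in N}\theta_\sigma\sigma$ be the element of $k[N]$ such that, for every function $\phi\colon N\to k$, the sum $\sum_\sigma\theta_\sigma\phi(\sigma)$ is the coefficient of $z^{q/p}$ in $\phi$.
\end{definition}

Taking $\phi=1$, we see that $\theta$ lies in the augmentation ideal.

\begin{proposition}\label{lowerprop}
For every lattice pair $(M,\Lambda)$ and every real number $x$,
$$\theta\,\Fil_x\subseteq\Fil_{x-s/p}.$$
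\end{proposition}

\begin{proof}
Let $e_1,\dots,e_d$ be a basis of $M$ such that the $f_i=\pi^{nc_i}e_i$ form a basis of $\Lambda_L$. Write $\sigma e_j=\sum_ia_{ij}(\sigma)e_i$ with $a_{ij}(\sigma)\in\Og_L$.

Let $S\in\mathrm{GL}_d(\Og_L)$ be the matrix whose columns express the $f_j$ in an $\Og_K$-basis of $\Lambda$. Choose a matrix $\widetilde S(Y)$ over $\Og_K[Y]$ with $\widetilde S(\pi)=S$. Then $C(Y)=S^{-1}\widetilde S(Y)$ has entries in $\Og_L[Y]$. Since $\Gamma$ fixes $\Lambda$ and $\sigma(S)=\widetilde S(\sigma\pi)$, we have $\sigma f_j=\sum_iC_{ij}(\sigma\pi)f_i$. In other words,
$$\pi^{nc_i}\,C_{ij}(\sigma\pi)=(\sigma\pi)^{nc_j}\,a_{ij}(\sigma)\qquad\text{for all }\sigma\in\Gamma.$$

If $c_j<c_i$, it follows that $a_{ij}(\sigma)\equiv0\bmod\pi$. Otherwise Lemma \ref{circlelem} applies to $C_{ij}$, with $c=c_j-c_i$. As $\sigma\pi/\pi\equiv1\bmod\pi$ for $\sigma\in N$, it shows that the reduction of $a_{ij}$, as a function on $N$, has degree at most $q(c_j-c_i)/s$.

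The $(i,j)$-entry of the matrix of $\theta$ on $M_k$ is the coefficient of $z^{q/p}$ in this function. It can therefore be non-zero only if $c_j-c_i\geq s/p$.
\end{proof}

Let $W$ be the ring of Witt vectors of $k$.

\begin{proposition}\label{blockprop}
Let $D$ be a $W[N]$-module which is free of rank $h$ over $W$, and suppose that $D^N=0$. Then $p-1$ divides $h$. Moreover, on every $k[N]$-module quotient of $D/pD$, the kernel and the cokernel of $\theta$ have dimension at most $h/(p-1)$.
\end{proposition}

\begin{proof}
Choose lifts $\widetilde\theta_\sigma\in W$ of the $\theta_\sigma$. Then $\widetilde\theta=\sum_\sigma\widetilde\theta_\sigma(\sigma-1)$ lifts $\theta$. Let $\zeta$ be a primitive $p$-th root of unity. A non-trivial character of $N$ has the form $\chi=\zeta^\lambda$ for a non-zero homomorphism $\lambda\colon N\to\mathbf F_p$. In $W[\zeta]$ we have
$$\frac{\chi(\widetilde\theta)}{\zeta-1}\equiv\sum_{\sigma\in N}\theta_\sigma\lambda(\sigma)\mod(\zeta-1).$$

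The polynomial $\prod_{\sigma\in\ker\lambda}(z-z(\sigma))$ is additive, and its zeros in $N$ are exactly the elements of $\ker\lambda$. It is therefore a non-zero scalar multiple of $\lambda$. Hence $\deg\lambda=q/p$, and the right hand side above does not vanish.

As $D^N=0$, all eigenvalues of $\widetilde\theta$ on $D$ thus have $p$-adic valuation $1/(p-1)$. So $D/\widetilde\theta D$ has length $h/(p-1)$. This module surjects onto the cokernel in question, and the kernel has the same dimension as the cokernel.
\end{proof}

\begin{corollary}\label{gapcor}
Let $(M,\Lambda)$ be a lattice pair of rank $d$. Suppose that the $k[N]$-module $M_k$ is a quotient of $D/pD$, with $D$ as in Proposition \ref{blockprop}, and put $r=h/(p-1)$. Then
$$c_{i+r}\geq c_i+\frac sp\qquad(1\leq i\leq d-r).$$
\end{corollary}

\begin{proof}
Put $x=c_{i+r}$. Then $\dim\Fil_x\geq i+r$, so $\dim\theta\Fil_x\geq i$. By Proposition \ref{lowerprop}, $\dim\Fil_{x-s/p}\geq i$, which means that $c_i\leq x-s/p$.
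\end{proof}

It will be important that nothing is assumed here about the lattice $\Lambda$.

\subsection{Arbitrary semiabelian varieties}

Let $G$ be a semiabelian variety of dimension $d$ with semiabelian reduction over $L$. Put $U=V_\ell(\Ner^0_{L,k})$ for a prime $\ell\neq p$. This is a representation of $\Gamma$.

\begin{theorem}\label{generalthm}
Let $s>1$ be a slope of $U$, and put $r=\dim U_s/(p-1)$.
\begin{itemize}
\item[(i)] For every integer $j\geq0$, at least $r\big(\frac{p-1}2-j\big)$ of the elementary divisors of $G$ are $\geq js/p$.
\item[(ii)] If $s$ is the largest slope of $U$, then $\frac{p-3}{2p}\,s\leq c_d(G)<s$.
\item[(iii)] If $U$ is pure of slope $s$, then $c_{i+r}(G)\geq c_i(G)+s/p$ for $1\leq i\leq d-r$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Ner'$ be the N\'eron lft-model of $G$ over $L_s$, and let $N$ and $\theta$ be attached to $L_s/K$. By Hensel's lemma and the finite generation of component groups, $V_\ell(\Ner'^{\,0}_k)$ is the subspace of $V_\ell(G)$ fixed by the absolute Galois group of $L_s$. The same holds over $L$. Hence
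$$V_\ell(\Ner'^{\,0}_k)=\bigoplus_{s'\leq s}U_{s'}.$$

Divide $\Ner'^{\,0}_k$ first by its unipotent radical and then by the image of the endomorphism $\sum_{\sigma\in N}\sigma$. This gives a semiabelian variety $B$ over $k$ with an action of $N$, on which $\sum_{\sigma\in N}\sigma$ vanishes. We have $V_\ell(B)\cong U_s$, so $\dim B\geq\frac12\dim U_s$. Since we divided by smooth subgroups, $\Lie B$ is a quotient of $\Lie\Ner'_k$.

Let $D$ be the covariant Dieudonn\'e module of the $p$-divisible group of $B$. It has rank $\dim U_s$ and satisfies $D^N=0$, and $\Lie B$ is a quotient of $D/pD$. By Proposition \ref{blockprop}, the kernel of $\theta^j$ on $\Lie B$ has dimension at most $jr$. So the rank of $\theta^j$ on $\Lie\Ner'_k$ is at least $r(\frac{p-1}2-j)$.

Let $c_i'$ be the elementary divisors of the pair $(\Lie\Ner',\Lie\Ner)$. By Proposition \ref{lowerprop}, $\theta^j$ annihilates $\Fil_x$ for all $x<js/p$. Its rank is therefore at most the number of $i$ with $c_i'\geq js/p$. Finally, $c_i(G)\geq c_i'$ because $(\Lie\Ner')\otimes\Og_L\subseteq\Lie\Ner_L$. This proves (i).

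Suppose now that $s$ is the largest slope. Then $\Ner'^{\,0}_k\to\Ner^0_{L,k}$ induces an isomorphism on $V_\ell$. It is thus surjective, and hence an isogeny. So $G$ has semiabelian reduction over $L_s$, and we may take $L=L_s$.

The upper bound in (ii) follows from Lemmata \ref{tracelem} and \ref{curvelem} together with \eqref{slopeeq}. The lower bound is trivial for $p=2$, and follows from (i) with $j=(p-3)/2$ otherwise. In the situation of (iii) we have $B=\Ner^0_{L,k}$, so Corollary \ref{gapcor} applies.
\end{proof}

\section{Potentially ordinary reduction}

In this section, $G$ is a semiabelian variety of dimension $d$ with potentially ordinary reduction. We let $X$ be the lattice from Paragraph \ref{liesec} and put $V=X\otimes\Q_p$. For each slope $s>1$ of $V$ we write
$$d_s=\dim V_s,\qquad r_s=\frac{d_s}{p-1}.$$

Let $X'$ be a lattice in $V_s$, and let $(M(X'),\Lambda)$ be any lattice pair. Corollary \ref{gapcor}, applied over $L_s$ with $D=X'\otimes_{\Z_p}W$, shows that its elementary divisors satisfy
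\begin{equation}\label{gapeq}
c_{i+r_s}\geq c_i+\frac sp\qquad(1\leq i\leq d_s-r_s).
\end{equation}
We divide $c_1,\dots,c_{d_s}$ into $p-1$ consecutive \emph{blocks} of length $r_s$.

\subsection{Proof of the polygon inequality}

\begin{definition}
For a slope $s>1$ of $V$ and $1\leq a\leq p-1$, put
$$\gamma_{s,a}=\frac{c(V_s)}{d_s}+\Big(a-\frac p2\Big)\frac sp.$$
Let $\gamma_1(V)\leq\dots\leq\gamma_d(V)$ be the list formed by the elementary divisors of a lattice in $V_{\mathrm t}$ and by the $\gamma_{s,a}$, each taken $r_s$ times.
\end{definition}

This list depends only on $V$. If $G$ has potentially toric reduction, for example if $G$ is a torus, then $\gamma_{s,a}=as/p$ by Proposition \ref{isogprop}.

\begin{lemma}\label{purelem}
Let $X'$ be a lattice in $V_s$, where $s>1$. Let $(M(X'),\Lambda)$ be a lattice pair, and write the sum of its elementary divisors as $c(V_s)+\delta$. For a real number $x$, let $t$ be the number of $a$ with $\gamma_{s,a}>x$. Then
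$$F_{M(X'),\Lambda}(x)\geq r_s\sum_{a=1}^{p-1}(\gamma_{s,a}-x)^++\frac t{p-1}\,\delta.$$
\end{lemma}

\begin{proof}
Let $m_a$ be the mean of the $a$-th block. By \eqref{gapeq}, the sequence $m_a-\gamma_{s,a}$ is non-decreasing in $a$. Its sum is $\delta/r_s$, so its last $t$ terms add up to at least $\frac t{p-1}\cdot\frac\delta{r_s}$. Hence
$$F_{M(X'),\Lambda}(x)\geq r_s\sum_{a=p-t}^{p-1}(m_a-x)\geq r_s\sum_{a=p-t}^{p-1}(\gamma_{s,a}-x)+\frac t{p-1}\,\delta,$$
as claimed.
\end{proof}

\begin{theorem}\label{mazurthm}
Let $G$ be a semiabelian variety of dimension $d$ with potentially ordinary reduction and cocharacter representation $V$. Then
$$c_1(G)+\dots+c_j(G)\leq\gamma_1(V)+\dots+\gamma_j(V)\qquad(1\leq j\leq d),$$
with equality for $j=d$.
\end{theorem}

The functor $\Lambda(-)$, like the formation of N\'eron models, is not exact. Filtering $X$ by slopes therefore introduces error terms. We shall choose the order of the filtration so that their total contribution has the right sign.

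\begin{proof}
For $j=d$ both sides equal $c(V)$, by Proposition \ref{isogprop}. The sum of the $j$ largest members of a finite list $(c_i)$ is $\min_x\big(jx+\sum_i(c_i-x)^+\big)$. It is thus enough to show that
\begin{equation}\label{goaleq}
F_{M(X),\Lambda(X)}(x)\geq\sum_{i=1}^d(\gamma_i(V)-x)^+
\end{equation}
for every real number $x$. Fix such an $x$.

\emph{Step 1: the filtration.} For each slope $s>1$ of $V$, let $t(s)$ be the number of $a$ with $\gamma_{s,a}>x$. Number these slopes as $s_1,\dots,s_m$ in such a way that the integers $t_l=t(s_l)$ are non-decreasing, and put $t_0=0$. Define
$$X_l=X\cap(V_{\mathrm t}\oplus V_{s_1}\oplus\dots\oplus V_{s_l})\qquad(0\leq l\leq m).$$
These sublattices are saturated. So $(M(X),\Lambda(X))$ induces pairs $(M(X_0),\Lambda_0)$ and $(M(X_l/X_{l-1}),\Lambda_l)$ for $1\leq l\leq m$.

We have $\Lambda(X_0)\subseteq\Lambda_0\subseteq M(X_0)^\Gamma$, so $\Lambda_0=\Lambda(X_0)$ by \eqref{tameeq}. For $l\geq1$, write the sum of the elementary divisors of the $l$-th pair as $c(V_{s_l})+\delta_l$.

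\emph{Step 2: the error terms.} By functoriality, the image of $\Lambda(X)$ in $M(X/X_{l-1})$ is contained in $\Lambda(X/X_{l-1})$. The sum of the elementary divisors of this image is therefore at least
$$c(X/X_{l-1})=c(V_{s_l})+\dots+c(V_{s_m}),$$
where the equality comes from Proposition \ref{isogprop}. By Lemma \ref{superlem}, evaluated at $0$, this says that
$$\delta_l+\dots+\delta_m\geq0\qquad(1\leq l\leq m).$$
Summation by parts now gives
$$\sum_{l=1}^mt_l\delta_l=\sum_{l=1}^m(t_l-t_{l-1})(\delta_l+\dots+\delta_m)\geq0.$$

\emph{Step 3: conclusion.} By Lemmata \ref{superlem} and \ref{purelem},
$$F_{M(X),\Lambda(X)}(x)\geq\sum_i(c_i(X_0)-x)^++\sum_{l=1}^mr_{s_l}\sum_{a=1}^{p-1}(\gamma_{s_l,a}-x)^++\frac1{p-1}\sum_{l=1}^mt_l\delta_l.$$
The last term is non-negative by Step 2, and the others make up the right hand side of \eqref{goaleq}.
\end{proof}

\begin{corollary}\label{toriccor}
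Suppose that $G$ has potentially toric reduction and that the largest slope $s$ of $V$ exceeds $1$. Then
$$\Big(1-\frac1p\Big)s\leq c_d(G)<s.$$
\end{corollary}

\begin{proof}
The theorem gives $c_d(G)\geq\gamma_d(V)\geq(p-1)s/p$. The upper bound follows from Lemma \ref{tracelem} and \eqref{slopeeq}, applied over $L_s$.
\end{proof}

\subsection{Equidistribution}

\begin{proposition}\label{pureprop}
Let $X'$ be a lattice in $V_s$, where $s>1$. If $c_i(X')$ lies in the $a$-th block, then
$$\frac{(a-1)s}p\leq c_i(X')<\frac{(a+1)s}p.$$
Consequently, for all $x\geq0$,
$$\Big|\,\#\{i:c_i(X')\leq x\}-d_s\min\Big(1,\frac xs\Big)\Big|\leq2r_s.$$
\end{proposition}

\begin{proof}
By Lemma \ref{tracelem}, applied over $L_s$, all $c_i(X')$ lie in $[0,s)$. The first claim follows by using \eqref{gapeq} $a-1$ times downwards and $p-1-a$ times upwards.

The second claim is clear for $x\geq s$. Otherwise put $l=\lfloor px/s\rfloor\leq p-1$. By the first claim, the number of $i$ with $c_i(X')\leq x$ lies between $(l-1)r_s$ and $(l+1)r_s$. So does $d_sx/s=(1-\frac1p)\,r_s\,px/s$.
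\end{proof}

\begin{theorem}\label{equithm}
Let $G$ be a semiabelian variety with potentially ordinary reduction and cocharacter representation $V$. Let $X_{\mathrm t}$ be a lattice in $V_{\mathrm t}$, and put $d_{\mathrm w}=\sum_{s>1}d_s$. For all $x\geq0$,
$$\Big|\,\#\{i:c_i(G)\leq x\}-\#\{i:c_i(X_{\mathrm t})\leq x\}-\sum_{s>1}d_s\min\Big(1,\frac xs\Big)\Big|\leq\frac{3d_{\mathrm w}}{p-1}.$$
\end{theorem}

\begin{proof}
Put $R=d_{\mathrm w}/(p-1)$, and consider the decomposition $V=V_{\mathrm t}\oplus\bigoplus_{s>1}V_s$. Let $X^-$ be the direct sum of the intersections of $X$ with the summands. Let $X^+$ be the direct sum of the projections of $X$ to the summands. Thus $X^-\subseteq X\subseteq X^+$.

We claim that $X/X^-$ can be generated by $R$ elements over $\Z_p$. For $s>1$, write $X_{\leq s}$, $X_{<s}$ and $X_{=s}$ for the intersections of $X$ with the parts of $V$ having the indicated slopes. Then $X/X^-$ is a successive extension of the finite groups
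$$A_s=X_{\leq s}/(X_{<s}\oplus X_{=s}).$$
Let $N$ and $\theta$ be attached to $L_s/K$. The group $A_s$ is a quotient of $X_{\leq s}/X_{=s}$, on which $N$ acts trivially. Hence $\theta$ annihilates $A_s\otimes k$. But $A_s$ is also a quotient of $X_{\leq s}/X_{<s}$, which is a lattice in $V_s$. Proposition \ref{blockprop} gives $\dim_kA_s\otimes k\leq r_s$, and the claim follows.

So the kernel of $X^-\otimes k\to X\otimes k$ has dimension at most $R$. Applying the claim to the dual of $X$, we get the same bound for $X\otimes k\to X^+\otimes k$. Both maps respect the filtrations. Writing $\nu(X')=\#\{i:c_i(X')\leq x\}$ for the dimension of $\Fil_x$ in $X'\otimes k$, we obtain
$$\nu(X^-)-R\leq\nu(X)\leq\nu(X^+)+R.$$
By Proposition \ref{pureprop}, both $\nu(X^-)$ and $\nu(X^+)$ differ by at most $2R$ from $\nu(X_{\mathrm t})+\sum_{s>1}d_s\min(1,x/s)$.
\end{proof}

\subsection{Examples}

We finish by testing the estimates on two classical families.

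\subsubsection{Quotients of induced tori}

Let $h\in\Og_K[Y]$ be a separable Eisenstein polynomial of degree $q=p^f>1$. Assume that its roots $y_1,\dots,y_q$ satisfy $v(y_i-y_j)=\beta$ for all $i\neq j$. Put $K'=K(y_1)$ and
$$T=(\Res_{K'/K}\Gm)/\Gm.$$
N\'eron models of such tori were studied in \cite{LL}. Since the kernel is a split torus, the sequence of N\'eron lft-models is exact \cite[Remark 4.8(a)]{Chai}. The Lie algebra of the N\'eron model of $T$ is therefore $\Og_{K'}/\Og_K$.

The polynomials $(Y-y_1)\cdots(Y-y_i)$ with $0\leq i<q$ form a basis of $\Og_{K'}\otimes\Og_L$. Evaluating them at the roots gives a triangular matrix in which all non-zero entries of the $i$-th column have valuation $i\beta$. Hence
$$c_i(T)=i\beta\qquad(1\leq i\leq q-1).$$

Suppose first that $q=p$. The condition on the roots is then automatic, because a transitive permutation group of prime degree is primitive. The representation $X_*(T)\otimes\Q$ is irreducible with Artin conductor $p(p-1)\beta$, so it is pure of slope $s=p\beta$. Thus $c_i(T)=is/p$. All inequalities of Theorem \ref{mazurthm} are equalities for $T$, and for any product of such tori. The lower bound of Corollary \ref{toriccor} is attained as well.

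Suppose next that $K'/K$ is Galois with group $(\Z/p\Z)^f$ and a single ramification break. If $K$ has characteristic $p$, such extensions exist for all $f$, with the same break. Then $s=q\beta$ and $c_i(T)=is/q$. The torus $T$ is isogenous to a product of tori of the first kind, so the elementary divisors do vary in an isogeny class. As $f\to\infty$, we have $c_1(T)\to0$ and $c_d(T)\to s$. Hence the deviation $s/p$ from $as/p$ allowed by Proposition \ref{pureprop} cannot be reduced, and neither can the upper bound in Corollary \ref{toriccor}.

\subsubsection{Hyperelliptic Jacobians}

Let $p$ be odd, take $h$ as above with $q=p$, and let $J$ be the Jacobian of the curve $w^2=h(y)$. Its dimension is $d=(p-1)/2$. The Weierstrass model is regular and its special fibre is integral. By \cite[Chapter 9.5, Theorem 4]{BLR} and duality, the forms $y^i\,dy/w$ with $0\leq i<d$ are a basis of the dual of $\Lie\Ner$.

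Let $L$ be obtained from the splitting field of $h$ by a quadratic extension. Choose a square $\varpi\in L$ of valuation $\beta$. The substitution $y=y_1+\varpi\xi$, $w=\varpi^{p/2}\eta$ gives a smooth model over $\Og_L$, and
$$\xi^i\,\frac{d\xi}\eta=\varpi^{p/2-1-i}\,(y-y_1)^i\,\frac{dy}w.$$
The wild inertia group of $L/K$ has order $p$ and acts non-trivially on the special fibre. Since $\dim U=p-1$, the representation $U$ is pure, of slope $s=p\beta$. We find
$$c_j(J)=\Big(j-\frac12\Big)\frac sp\qquad(1\leq j\leq d).$$
Here $r=1$, so all the inequalities of Theorem \ref{generalthm}(iii) are equalities. Moreover, $c_d(J)=\frac{p-2}{2p}\,s$. The lower bound in Theorem \ref{generalthm}(ii) is therefore within $s/2p$ of the best possible, and Corollary \ref{toriccor} does not extend to arbitrary reduction.

\begin{thebibliography}{99}

\bibitem{AS}
Abbes, A., Saito, T.
\textit{Ramification of local fields with imperfect residue fields}. Amer. J. Math. 124, pp. 879--920, 2002.

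\bibitem{BLR}
Bosch, S., L\"utkebohmert, W., Raynaud, M.
\textit{N\'eron models}. Ergeb. Math. Grenzgeb., Springer-Verlag, 1990.

\bibitem{Chai}
Chai, C.-L.
\textit{N\'eron models for semiabelian varieties: Congruence and change of base field}. Asian J. Math. 4, pp. 715--736, 2000.

\bibitem{CK}
Chai, C.-L., Kappen, C.
\textit{A refinement of the Artin conductor and the base change conductor}. arXiv:1303.0423.

\bibitem{CY}
Chai, C.-L., Yu, J.-K.
\textit{Congruences of N\'eron models for tori and the Artin conductor}. With an appendix by E. de Shalit. Ann. of Math. 154, pp. 347--382, 2001.

\bibitem{Ed}
Edixhoven, B.
\textit{N\'eron models and tame ramification}. Compositio Math. 81, pp. 291--306, 1992.

\bibitem{EHN}
Eriksson, D., Halle, L. H., Nicaise, J.
\textit{Base change conductors through intersection theory and quotient singularities}. arXiv:2410.15370.

\bibitem{HN}
Halle, L. H., Nicaise, J.
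\textit{N\'eron Models and Base Change}. Lecture Notes in Math. 2156, Springer-Verlag, 2016.

\bibitem{LL}
Liu, Q., Lorenzini, D.
\textit{Special fibers of N\'eron models and wild ramification}. J. reine angew. Math. 532, pp. 179--222, 2001.

\bibitem{Mazur}
Mazur, B.
\textit{Frobenius and the Hodge filtration (estimates)}. Ann. of Math. 98, pp. 58--95, 1973.

\bibitem{Ov}
Overkamp, O.
\textit{Chai's conjecture for semiabelian Jacobians}. arXiv:2212.05018.

\bibitem{OS}
Overkamp, O., Suzuki, T.
\textit{Chai's conjectures on base change conductors}. arXiv:2310.01289.

\bibitem{OV}
Overkamp, O., Vanni, I.
\textit{Unirational algebraic groups and tame ramification}. arXiv:2604.18436.

\bibitem{Serre}
Serre, J.-P.
\textit{Local Fields}. Graduate Texts in Math. 67, Springer-Verlag, 1979.

\end{thebibliography}
\end{document}
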